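\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\open}{\mathrm{o}}
\newcommand{\Thetag}{\Theta_{\mathrm{grp}}}
\DeclareMathOperator{\tr}{tr}
\let\eps\varepsilon

\title{A logarithmic rate in the Bohman limit for fraction graphs from rounded lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buys, Polak and Zuiddam (2025) proved that $p/q-\Theta(E_{p/q})\to0$ as $p/q\to\infty$, where $\Theta$ is the Shannon capacity and $E_{p/q}$ is the fraction graph. Their independent sets are subgroups, and their proof bounds the difference by $O((\log\log x/\log x)^{1/3})$, where $x=p/q$. We prove the bound $3.13/\log_2x$ for all large $x$, again with subgroups. This brings every fraction graph to the order of convergence that was known for odd cycles. Just below integers we obtain a polynomial rate. We also show that the limit holds for subgroups of $\ZZ_p^n$ with the modulus $p$ prescribed, provided that $q=p^{1-o(1)}$. In this range it is therefore attained by linear codes over prime fields. Our lattices are obtained by rounding certain pairs of matrices indexed by a poset. An entropy inequality shows that $1/\log x$ is the exact order that this method can reach.
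\end{abstract}

\section{Introduction}

The Shannon capacity $\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}$ is the growth rate of the independence number of a graph under strong powers \cite{Sha56}. It is known for the five-cycle \cite{Lov79}, but for no longer odd cycle, although the lower bounds for several small cycles have recently been improved \cite{IRCR26,BPZ26,Tan26}.

For long cycles, Bohman \cite{Boh03,Boh05} showed that $p/2-\Theta(C_p)\to0$. Buys, Polak and Zuiddam \cite{BPZ25} extended this limit to all fraction graphs, using independent sets that come from lattices. This paper is about two questions that their theorem raises. How fast is the convergence? And which groups can carry the independent sets?

Our results are the following.
\begin{itemize}
\item \textbf{A logarithmic rate.} The subgroup Shannon capacity of the circle graph with parameter $x$ is $x-O(1/\log x)$, uniformly in the fractional part of $x$. Near integers we prove more.
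\item \textbf{Prescribed modulus.} For $q=p^{1-o(1)}$ the limit holds for the subgroup Shannon capacity of $E_{p/q}$ itself, with no need to pass to an equivalent fraction.
\item \textbf{A matching barrier for the method.} The objects from which we build lattices cannot give a rate $o(1/\log x)$. We do not prove such a lower bound for arbitrary lattices.
\end{itemize}

\subsection{Fraction graphs, circle graphs, subgroups}

We follow the notation of \cite{BPZ25}. The \emph{fraction graph} $E_{p/q}$ has vertex set $\ZZ_p=\ZZ/p\ZZ$, and its edges join distinct vertices at cyclic distance less than $q$. Thus $C_p=E_{p/2}$. Let $\TT=\RR/\ZZ$, and let $|s|_\TT$ be the distance from $s$ to $\ZZ$. For real $x\ge2$, the \emph{circle graph} $E_x^\open$ has vertex set $\TT$, and its edges join distinct $s,t$ with $|s-t|_\TT<1/x$.

For either kind of graph, the \emph{subgroup Shannon capacity} $\Thetag(G)$ is the supremum of $|H|^{1/n}$ over all $n$ and all subgroups $H$ that are independent in $G^{\boxtimes n}$. We study the deficit
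\[
\delta(x)=x-\Thetag(E_x^\open).
\]
Write $\{x\}$ for the fractional part of $x$. A volume bound and the subgroup generated by $1/\lfloor x\rfloor$ give $0\le\delta(x)\le\{x\}$. For rational $x$, it is shown in \cite[Section~4.1]{BPZ25} that $\Thetag(E_x^\open)$ is the supremum of $\Thetag(E_{a/b})$ over all $a/b=x$. In particular
\[
0\le p/q-\Theta(E_{p/q})\le\delta(p/q).
\]

\subsection{Rate of convergence in the Bohman limit}

The main theorem of \cite{BPZ25} states that $\delta(x)\to0$ as $x\to\infty$. We prove:

\begin{theorem}\label{th:rate}
For every sufficiently large real $x$,
\[
\delta(x)\le\frac{3.13}{\log_2x}.
\]
More precisely, for some $n\le\sqrt x$ there is a subgroup $H$, independent in $(E_x^\open)^{\boxtimes n}$, with $|H|^{1/n}\ge x-3.13/\log_2x$.
\end{theorem}

When $x$ is close to an integer the deficit is smaller.

\begin{theorem}\label{th:near}
Let $x$ be sufficiently large and let $\xi=\{x\}$.
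\begin{enumerate}[label=\upshape(\roman*)]
\item If $0<\xi\le1/3$, then $\delta(x)\le28\,\xi\ln(1/\xi)/\ln x+4x^{-1/4}$.
\item We have $\delta(x)\le\sqrt{1-\xi}+O(x^{-1/11})$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

\subsection{Subgroups with prescribed modulus}

For a given $p/q$, the theorem of \cite{BPZ25} provides a good subgroup in a power of \emph{some} $E_{a/b}$ with $a/b=p/q$. Its authors use this freedom to avoid the upper bound $\Thetag(E_{p/q})\le p^{1-2(q-1)/(p-1)}$ for prime $p$, which is due to Calderbank et al.\ \cite{CFGLS93} and Guruswami and Riazanov \cite{GR21}. We show that every sufficiently large modulus works, whatever its factorization.

\begin{theorem}\label{th:modulus}
Let $p,q$ be positive integers such that $x=p/q$ is sufficiently large and $q\ge x^6$. Then
\[
x-\Thetag(E_{p/q})\le\frac{3.2}{\log_2x}+\frac{15\ln x}{\ln p}.
\]
In particular, $p/q-\Thetag(E_{p/q})\to0$ whenever $p/q\to\infty$ and $\ln q/\ln p\to1$.
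\end{theorem}

For prime $p$ this is a lower bound on the linear Shannon capacity of \cite{GR21}.

\subsection{Our construction}

We look for lattices whose dual basis is close to $x(I-P)^{-1}-U$, where $P$ is lower triangular and $U$ is upper triangular. Up to terms of second order in $1/x$, the packing condition becomes a system of linear inequalities in $U$, and the deficit becomes a trace. We call a solution $(P,U)$ a \emph{template}, and we call the normalized trace its \emph{cost}. Theorem~\ref{th:rounding} rounds any template of moderate size to a genuine lattice packing.

The advantage of the linearized problem is that solutions can be added. A chain of length about $\log x/\log b$ absorbs an amount $1/b$ of the fractional part of $x$, at cost $O(\log b/(b\log x))$. We expand $\{x\}$ greedily as a sum of unit fractions $1/b_1+1/b_2+\cdots$, and give each term its own direction in a grid. The costs add up, and $\sum_a(\log b_a)/b_a$ is bounded by an absolute constant.

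No other choice of template improves on the order of the result. The terms in the next statement are defined in Section~\ref{sec:templates}.

\begin{theorem}\label{th:barrier}
If a template has level $\tau\notin\ZZ$, size $n$, height $h$ and cost $c$, then $c>0$ and
\[
|\tau|_\TT\le c\bigl(1+2\ln(2nh/c)\bigr).
\]
Consequently, if $|\tau|_\TT\ge1/4$ and $nh\le x^K$ with $K>0$ fixed, then $c\ge(1-o(1))/(8K\ln x)$ as $x\to\infty$.
\end{theorem}

\paragraph{Comparison to known constructions.}
The limit theorem is derived in \cite{BPZ25} from an explicit family of lattices \cite[Theorem~1.7]{BPZ25}. For integers $n,k,b\ge1$, $s\ge0$ and $0\le r\le b$, and for $a=kb^n+sb+r$ with $a/b\geq2$, this family gives
\begin{equation}\label{eq:bpz}
\delta(a/b)\le\frac ab\Bigl(1-\Bigl(1+\frac r{kb^n}\Bigr)^{-1/n}\Bigr)\le\frac r{bn}\cdot\frac a{kb^n}.
\end{equation}
\begin{itemize}
\item The proof in \cite{BPZ25} takes $k=1$ and yields $\delta(x)=O((\log\log x/\log x)^{1/3})$. More can be extracted from \eqref{eq:bpz}: taking $b\approx\log x$, then $n$ and $k$ as large as possible, gives $O(\log\log x/\log x)$. The remaining factor $\log\log x$ arises because a single denominator $b$ has to approximate $\{x\}$. The grid removes this factor.
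\item For odd cycles the order $1/\log x$ is not new. With $b=2$ and $r=1$, \eqref{eq:bpz} gives $(1/2+o(1))/\log_2x$, and constructions of this type go back to Baumert et al.\ \cite{BMR71} and Bohman \cite{Boh03,Boh05}. We do not improve the bound for odd cycles. Our single chain is a linearized version of these constructions.
\item Polak and Schrijver \cite[Chapter~9]{Pol19} proved that the Shannon capacity of fraction graphs is left-continuous at integers $m\ge3$; see also \cite{dBBZ24}. For large $m$, the case $b=r=1$ of the family in \cite{BPZ25} gives $\delta(m-\eta)=O(1/\log(1/\eta))$. Theorem~\ref{th:near}(ii) replaces this by $\sqrt\eta+O(m^{-1/11})$.
\end{itemize}

\section{Independent sets from templates}\label{sec:templates}

Throughout, $\|\cdot\|$ denotes the maximum norm on vectors and the induced norm on matrices, that is, the largest absolute row sum.

\subsection{Lattices and templates}

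We use the following form of \cite[Lemma~2.1]{BPZ25}.

\begin{lemma}\label{lem:lattice}
Let $B\in\ZZ^{n\times n}$ be invertible over $\RR$, and suppose that $\|xB^{-1}z\|\ge1$ for all nonzero $z\in\ZZ^n$. Then $B^{-1}\ZZ^n/\ZZ^n$ is a subgroup of order $|\det B|$ that is independent in $(E_x^\open)^{\boxtimes n}$.
\end{lemma}

\begin{proof}
The lattice $B^{-1}\ZZ^n$ contains $\ZZ^n$ with index $|\det B|$. An element of the quotient adjacent to $0$ would have a nonzero representative $B^{-1}z$ of norm less than $1/x$.
\end{proof}

\begin{definition}
Let $(V,\preceq)$ be a finite poset and let $\tau\in\RR$. A \emph{template of level $\tau$} is a pair of entrywise nonnegative matrices $P,U\in\RR^{V\times V}$ with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item $P_{ij}=0$ unless $j\prec i$, and all row and column sums of $P$ are at most $1$.
\item $U_{ij}=0$ unless $i\preceq j$. The off-diagonal entries of $U$ are integers, and the diagonal entries lie in $\tau+\ZZ$.
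\item The matrix $W=(I-P)U(I-P)$ satisfies $W_{ij}\ge0$ whenever $i\preceq j$.
\end{enumerate}
Its \emph{size} is $n=|V|$, its \emph{height} is $h=\max(1,\max_{i,j}U_{ij})$, and its \emph{cost} is
\[
c=\frac1n\tr\bigl((I-P)U\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:basic}
For a template, put $\Gamma=(I-P)^{-1}$. Then $0\le\Gamma_{ij}\le1$ and $\Gamma_{ii}=1$, and $\Gamma_{ij}=0$ unless $j\preceq i$. Moreover $W_{ij}\le2h$ for all $i,j$, and
\[
nc=\sum_{a\preceq b}W_{ab}\Gamma_{ba}.
\]
\end{lemma}

\begin{proof}
We have $\Gamma=\sum_{k<n}P^k$. So $\Gamma_{ij}$ is the probability that the sub-Markov chain with transition matrix $P$, started at $i$, visits $j$. This chain descends strictly in the poset, which gives the claims about $\Gamma$. Next, $W_{ij}\le U_{ij}+(PUP)_{ij}\le2h$ by (T1). Finally, $(I-P)U=W\Gamma$.
\end{proof}

\subsection{Rounding a template to a lattice}

\begin{theorem}\label{th:rounding}
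Consider a template of level $\tau$, size $n$, height $h$ and cost $c$. Let $x\ge2$ and $\sigma$ satisfy
\[
x-\sigma\in\tau+\ZZ\qquad\text{and}\qquad\frac{16000\,n^9h^2}{x}\le\sigma\le1.
\]
Then $(E_x^\open)^{\boxtimes n}$ has an independent subgroup $H$ with $|H|^{1/n}\ge x-c-2\sigma$.
\end{theorem}

In \cite{BPZ25} the minimum distance is certified by a $P_0$-matrix. We also use a sign argument, but ours relies on the integrality of the coefficient vector, which lets it tolerate rounding errors.

\begin{proof}
Identify $V$ with $\{1,\dots,n\}$ so that $i\prec j$ implies $i<j$.

\emph{Step 1: filling in incomparable pairs.} We define an upper triangular matrix $U'$, and write $W'=(I-P)U'(I-P)$. For $i\le j$ we have
\begin{equation}\label{eq:Wentry}
W'_{ij}=\sum_{a\preceq i,\ b\succeq j}(I-P)_{ia}\,U'_{ab}\,(I-P)_{bj}.
\end{equation}
This is $U'_{ij}$ plus a combination of entries $U'_{ab}$ with $b-a>j-i$. On the pairs $i\preceq j$, let $U'$ agree with $U+\sigma I$. Go through the incomparable pairs $i<j$ in order of decreasing $j-i$, and choose an integer $U'_{ij}$ such that $W'_{ij}\in[0,1)$.

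If $i\preceq j$, then \eqref{eq:Wentry} involves only pairs $a\preceq b$. Hence $W'$ agrees with $W+\sigma I$ on such pairs. By (T3) and Lemma~\ref{lem:basic},
\begin{equation}\label{eq:Wpos}
0\le W'_{ij}\le3h\quad(i\le j),\qquad W'_{ii}\ge\sigma.
\end{equation}
Since $U'=\Gamma W'\Gamma$ and $\Gamma$ is lower triangular, it follows that $0\le U'_{ij}\le3hn^2$. Also
\begin{equation}\label{eq:trace}
\tr\bigl((I-P)U'\bigr)=n(c+\sigma),
\end{equation}
because $P$ is supported on comparable pairs.

\emph{Step 2: the integer matrix.} Put $N=4hn^3$ and $\mu=54nN/x$. The hypothesis on $\sigma$ gives $\mu n^2\le1/2$ and $3N/x\le1/2$. Let $S$ be the strictly lower triangular matrix with all entries below the diagonal equal to $1$, and let
\[
Q=I-P-\mu S.
\]
Then $\|Q\|\le3$ and $\|Q^{-1}\|\le\sum_{k<n}(1+\mu n)^k\le2n$.

On and above the diagonal, the entries of $xQ^{-1}-U'$ are integers. So there is a strictly lower triangular matrix $F$, with entries in $[0,1)$, such that
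\[
B=xQ^{-1}-U'+F
\]
is an integer matrix. Both $\|U'\|$ and $\|U'-F\|$ are at most $N$. Put $X=Q(U'-F)/x$, so that $\|X\|\le3N/x\le1/2$ and $B=xQ^{-1}(I-X)$. Thus $B$ is invertible, and $A=xB^{-1}=(I-X)^{-1}Q$ satisfies
\begin{equation}\label{eq:Abounds}
\|A^{-1}\|\le3n,\qquad\|A-Q\|\le\frac{18N}x,\qquad\|A-Q-XQ\|\le\frac{54N^2}{x^2}.
\end{equation}

\emph{Step 3: minimum distance.} Suppose that $z\in\ZZ^n$ is nonzero and $\|Az\|<1$. By \eqref{eq:Abounds}, $\|z\|\le3n$ and $\|(A-Q)z\|\le\mu$. Let $l$ be the first index with $z_l\ne0$. We may assume that $z_l\ge1$.

We claim that $z\ge0$. Otherwise, let $i>l$ be the first index with $z_i\le-1$. Then
\[
(Qz)_i=z_i-\sum_{j<i}(P_{ij}+\mu)z_j\le-1-\mu,
\]
so $(Az)_i\le-1$, which is impossible.

Now consider coordinate $l$. We have $(Qz)_l=z_l\ge1$. Since $QFQ$ is strictly lower triangular, $(XQz)_l=(QU'Qz)_l/x$. By \eqref{eq:Wpos} and the claim, $(W'z)_l\ge\sigma$. Moreover,
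\[
\|QU'Q-W'\|=\mu\,\|SU'Q+(I-P)U'S\|\le5\mu nN.
\]
Combining these facts with \eqref{eq:Abounds} gives
\[
(Az)_l\ge1+\frac{\sigma-15\mu n^2N}x-\frac{162\,nN^2}{x^2}\ge1+\frac1x\Bigl(\sigma-\frac{972\,n^3N^2}x\Bigr).
\]
As $972\,n^3N^2=15552\,n^9h^2$, we get $(Az)_l\ge1$, a contradiction. Hence Lemma~\ref{lem:lattice} applies to $B$.

\emph{Step 4: size.} We have $\det B=x^n\det(I-X)$. Since $\|X\|\le1/2$ and $|\tr X^k|\le n\|X\|^k$, the power series of the logarithm gives $\ln\det(I-X)\ge-\tr X-n\|X\|^2$. The matrix $QF$ has trace zero, and $S$ and $U'$ are nonnegative. So \eqref{eq:trace} gives $x\tr X=\tr(QU')\le n(c+\sigma)$. Therefore
\[
(\det B)^{1/n}\ge x\exp\Bigl(-\frac{c+\sigma}x-\frac{9N^2}{x^2}\Bigr)\ge x-c-\sigma-\frac{9N^2}x\ge x-c-2\sigma.\qedhere
\]
\end{proof}

\section{Two families of templates}

The first family handles sums of unit fractions.

\begin{lemma}\label{lem:grid}
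Let $b_1,\dots,b_J\ge2$ and $L_1,\dots,L_J\ge2$ be integers with $\tau=\sum_a1/b_a\le1$. There is a template of level $\tau$, size $\prod_aL_a$, height $\max_ab_a^{L_a-2}$ and cost
\[
\sum_{a=1}^J\frac1{b_aL_a}.
\]
\end{lemma}

\begin{proof}
Let $V=\prod_a\{1,\dots,L_a\}$ with the product order, and let $e_a$ be the $a$th unit vector. Put $U=\sum_aU^{(a)}$, where the nonzero entries of $P$ and $U^{(a)}$ are
\[
P_{v+e_a,\,v}=\frac1{b_a},\qquad U^{(a)}_{v,\,v+ke_a}=b_a^{k-1}\quad(k\ge0),
\]
for all indices in $V$. The row and column sums of $P$ are at most $\tau$, and the diagonal entries of $U$ equal $\tau$. So (T1) and (T2) hold, and the height is as stated.

For (T3), let $v\preceq w$ and expand the $(v,w)$ entry of $(I-P)U^{(a)}(I-P)$ as in \eqref{eq:Wentry}. A nonzero term involves $v'\preceq v\preceq w\preceq w'$ with $v'$ and $w'$ on one line in direction $a$. Then $v$ and $w$ lie on this line too. So the entry vanishes unless $w=v+ke_a$ for some $k\geq0$, and in that case it equals
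\[
b_a^{k-1}\bigl(1-\mathbf1[v_a>1]\bigr)\bigl(1-\mathbf1[w_a<L_a]\bigr)\ge0.
\]

Finally, $\tr U=n\tau$, and $\tr(PU)=n\sum_a(1-1/L_a)/b_a$. This gives the cost.
\end{proof}

The second family handles levels close to $1$. Its height is $1$, so it can be polynomially long.

\begin{lemma}\label{lem:flat}
For $0\le\eta\le1$ and $L\ge1$ there is a template of level $1-\eta$, size $L$, height $1$ and cost at most $\sqrt\eta+1/L$.
\end{lemma}

\begin{proof}
Let $V=\{1,\dots,L\}$ with the usual order, and let $t=1-\sqrt\eta$. Put $P_{i+1,i}=t$, $U_{ii}=1-\eta$, and $U_{ij}=1$ for $i<j$, with all other entries zero. For $i\le j$,
\[
W_{ij}=\bigl(1-t\,\mathbf1[i>1]\bigr)\bigl(1-t\,\mathbf1[j<L]\bigr)-\eta\,\mathbf1[i=j]\ge(1-t)^2-\eta=0.
\]
The cost is $1-\eta-t(1-1/L)\le\sqrt\eta+1/L$.
\end{proof}

\section{Proof of the convergence rates}

\begin{proposition}\label{prop:rate}
Fix $0<\eps<1/2$. Let $x$ be sufficiently large in terms of $\eps$, and let $\xi=\{x\}$. For some $n\le\sqrt x$, the graph $(E_x^\open)^{\boxtimes n}$ has an independent subgroup $H$ with
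\[
x-|H|^{1/n}\le\frac{\kappa}{(1/2-\eps)\log_2x}+4x^{-\eps}.
\]
Here $\kappa=1.562$. If $0<\xi\le1/3$, we may also take $\kappa=7\xi\log_2(1/\xi)$.
\end{proposition}

\begin{proof}
If $\xi\le2x^{-\eps}$, take $n=1$ and the subgroup generated by $1/\lfloor x\rfloor$. Otherwise we expand $r_0=\xi-x^{-\eps}$ by the greedy algorithm for unit fractions \cite{Syl80}. As long as $r_{a-1}\ge1/x$, put
\[
b_a=\lceil1/r_{a-1}\rceil,\qquad r_a=r_{a-1}-1/b_a.
\]
Then $2\le b_a<x+1$ and $0\le r_a<1/(b_a(b_a-1))$. Hence
\begin{equation}\label{eq:greedy}
b_{a+1}\ge b_a^2-b_a+1.
\end{equation}
In particular $b_a-1\ge2^{2^{a-2}}$ for $a\ge2$. So the process stops after $J\le\log_2\log_2x+2$ steps, with $0\le r_J<1/x$.

Put $h_0=x^{1/2-\eps}$ and $L_a=\lfloor\log_{b_a}h_0\rfloor+2$. Lemma~\ref{lem:grid} gives a template of level $\tau=r_0-r_J$, height at most $h_0$, and size $n\le(\log_2x+2)^J=x^{o(1)}$. Its cost is
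\[
c\le\frac1{\log_2h_0}\sum_{a=1}^J\varphi(b_a),\qquad\text{where }\varphi(t)=\frac{\log_2t}t.
\]
Let $\sigma=\xi-\tau\in[x^{-\eps},2x^{-\eps}]$. Since $16000\,n^9h_0^2/x\le x^{-2\eps+o(1)}$, Theorem~\ref{th:rounding} applies for large $x$. It gives $x-|H|^{1/n}\le c+4x^{-\eps}$.

It remains to bound $\sum_a\varphi(b_a)$. The function $\varphi$ decreases on $[3,\infty)$. Let $(s_a)=(2,3,7,43,1807,\dots)$ be Sylvester's sequence, for which \eqref{eq:greedy} is an equality. If $b_1=2$, then $b_a\ge s_a$ for all $a$. If $b_1\ge3$, then $b_a\ge s_{a+1}$ for all $a$. In both cases
\[
\sum_a\varphi(b_a)\le\sum_{a\ge1}\varphi(s_a)=1.5615\ldots
\]
If $\xi\le1/3$, then $b_1\ge1/\xi\ge3$. For $b\ge3$ we have
\[
\varphi(b^2-b+1)\le\frac{2b}{b^2-b+1}\,\varphi(b)\le\frac67\,\varphi(b).
\]
So in this case the sum is at most $7\varphi(b_1)\le7\xi\log_2(1/\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
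Apply Proposition~\ref{prop:rate} with $\eps=1/2000$, and note that $1.562/0.4995<3.13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:near}]
Part (i) is Proposition~\ref{prop:rate} with $\eps=1/4$. For (ii), let $L=\lceil x^{1/11}\rceil$ and $\sigma=16000L^9/x=O(x^{-2/11})$. If $\xi<\sigma$, then $\delta(x)\le\xi$ suffices. Otherwise, apply Theorem~\ref{th:rounding} to the template of Lemma~\ref{lem:flat} with $\eta=1-\xi+\sigma$. This gives
\[
\delta(x)\le\sqrt{1-\xi+\sigma}+1/L+2\sigma\le\sqrt{1-\xi}+O(x^{-1/11}).\qedhere
\]
\end{proof}

\section{Changing the modulus}

We now transfer an independent subgroup of a torus to an arbitrary modulus $p$. A few coordinates force every symbol of a potentially confusable message to be a small integer. On small integers, any real linear form is well approximated by a form with coefficients in $\frac1p\ZZ$. The given subgroup can then be used to test these integers digit by digit.

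\begin{proposition}\label{prop:transfer}
Let $x=p/q\ge3$ and $2\le y<x$, and put $m=\lfloor x\rfloor-1$. Let $H$ be a subgroup of order $e^{\lambda n}>1$ that is independent in $(E_y^\open)^{\boxtimes n}$. If the integers $J,k\ge1$ satisfy $nk\le2m^J(1/y-1/x)$, then
\[
\ln\Thetag(E_{p/q})\ge\frac{\lambda\ln p}{\ln p+J(\lambda-\ln m)+m^J/p+\lambda n/k}.
\]
\end{proposition}

\begin{proof}
A finite subgroup of $\TT^n$ is a direct sum of $n$ cyclic groups, some possibly trivial. Choose $g_1,\dots,g_n\in\RR^n$ whose classes generate such summands of $H$, and let $d_1,\dots,d_n$ be their orders. We read the indices of $g$ and $d$ modulo $n$. Put
\[
R=\lceil p/m^J\rceil,\qquad T=n\Bigl\lceil\frac{k\ln R}{\lambda n}\Bigr\rceil,\qquad M_{i,t}=d_{i+1}d_{i+2}\cdots d_{i+t},
\]
with $M_{i,0}=1$. Then $M_{i,T}=|H|^{T/n}\ge R^k$.

For an integer array $u=(u_{ij})$ with $1\le i\le n$ and $0\le j<k$, define
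\[
V_i(u)=\sum_jR^ju_{ij},\qquad w_t(u)=\sum_{i=1}^n\frac{V_i(u)}{M_{i,t-1}}\,g_{i+t}\in\RR^n\quad(1\le t\le T).
\]
The coordinates of $w_1,\dots,w_T$ are $nT$ real linear forms in $u$.

Suppose that $u\ne0$ and that $|u_{ij}|<R$ for all $i,j$. Then some $V_i(u)$ is nonzero, and $|V_i(u)|<R^k$ for all $i$. So there is a least $t\in\{1,\dots,T\}$ such that $M_{i,t}\nmid V_i(u)$ for some $i$. For this $t$, all the coefficients $V_i(u)/M_{i,t-1}$ are integers, and at least one is not divisible by the corresponding $d_{i+t}$. Thus $w_t(u)$ represents a nonzero element of $H$. Consequently,
\begin{equation}\label{eq:far}
|\ell(u)|_\TT\ge1/y\quad\text{for one of the $nT$ forms $\ell$.}
\end{equation}

For each form $\ell$, let $\tilde\ell$ be obtained by rounding its coefficients to the nearest multiple of $1/p$. Define a homomorphism $\Phi\colon\ZZ_p^{nk}\to\ZZ_p^{N}$, where $N=Jnk+nT$, whose coordinates are
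\[
m^su_{ij}\quad(0\le s<J,\text{ all }i,j)\qquad\text{and}\qquad p\,\tilde\ell(u)\quad(\text{all }\ell).
\]
We claim that if every coordinate of $\Phi(u)$ is at cyclic distance less than $q$ from $0$, then $u=0$.

If $|v|_\TT<1/x$ and $|mv|_\TT<1/x$, then $|mv|_\TT=m|v|_\TT$, because $m/x\le1-1/x$. Applying this repeatedly to the coordinates of the first kind, we find integer representatives with $|u_{ij}|<p/(xm^{J-1})\le p/m^J\le R$. For these representatives and every $\ell$,
\[
|\tilde\ell(u)-\ell(u)|\le\frac{nk}{2m^J}\le\frac1y-\frac1x.
\]
If $u\ne0$, then \eqref{eq:far} gives $|\tilde\ell(u)|_\TT\ge1/x$ for some $\ell$. So the coordinate $p\,\tilde\ell(u)$ is at distance at least $q$ from $0$. This proves the claim.

The image of $\Phi$ is therefore an independent subgroup of order $p^{nk}$ in $E_{p/q}^{\boxtimes N}$. Since $\ln R\le\ln p-J\ln m+m^J/p$, we have
\[
\frac{\lambda N}{nk}\le J\lambda+\ln R+\frac{\lambda n}k\le\ln p+J(\lambda-\ln m)+\frac{m^J}p+\frac{\lambda n}k.
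\]
The proposition follows from $\ln\Thetag(E_{p/q})\ge nk\ln p/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:modulus}]
Let $y=x-1/x$, so that $1/y-1/x\ge x^{-3}$. For large $x$, Theorem~\ref{th:rate} applied to $y$ gives a subgroup $H$ with $n\le\sqrt x$ and $x-3.2/\log_2x\le e^\lambda\le x$. Take $J=6$ and $k=\lceil x^2\rceil$. The hypothesis of Proposition~\ref{prop:transfer} then holds for large $x$.

We have $\lambda-\ln m\le2/(x-2)$ and $\lambda n/k\le1/x$. Since $p\ge x^7$, also $m^6/p\le1/x$. So the denominator in the proposition is at most $\ln p+15/x$ for large $x$. Hence
\[
\Thetag(E_{p/q})\ge\exp\Bigl(\lambda-\frac{15\lambda}{x\ln p}\Bigr)\ge e^\lambda-\frac{15\ln x}{\ln p}.\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:transfer} is also informative for bounded $x$. Let $p\to\infty$ and $p/q\to x>3$. Fix $y<x$ and $H$, take $k=1$, and take $J$ large and fixed. We obtain $\liminf\Thetag(E_{p/q})\ge\Thetag(E_y^\open)$. On the other hand, $\Thetag(E_{p/q})\le\Thetag(E_{p/q}^\open)$. So $\Thetag(E_{p/q})\to\Thetag(E_x^\open)$ at every continuity point $x>3$ of the monotone function $x\mapsto\Thetag(E_x^\open)$. At all such points, linear codes over large prime fields are asymptotically as good as arbitrary lattices.
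\end{remark}

\section{A barrier for templates}

We prove Theorem~\ref{th:barrier}. Integrality forces the mixed second differences of $U$ at the diagonal to be large. We bound them from above by a telescoping sum of entropies. This use of Pinsker's inequality is modelled on the entropy method for harmonic functions of random walks, as in \cite{BDKY15}.

\begin{proof}[Proof of Theorem~\ref{th:barrier}]
Adjoin a symbol $*$ to $V$, and extend $U$ and $\Gamma$ by a zero row and a zero column. For $j\in V$, choose two independent random elements $i,k\in V\cup\{*\}$ as follows. Each $v\in V$ is chosen as $i$ with probability $P_{jv}$, and as $k$ with probability $P_{vj}$. In both cases the remaining probability goes to $*$. This is possible by (T1). We write $\EE_j$ for the expectation.

From $U=\Gamma W\Gamma$ and Lemma~\ref{lem:basic}, every outcome satisfies
\[
U_{ik}-U_{ij}-U_{jk}+U_{jj}=\sum_{a\preceq b}W_{ab}(\Gamma_{ia}-\Gamma_{ja})(\Gamma_{bk}-\Gamma_{bj}).
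\]
Only pairs $a\preceq b$ occur, because $i\prec j$ unless $i=*$, and $j\prec k$ unless $k=*$. By (T2), the left-hand side lies in $\tau+\ZZ$. Put
\[
F_a(j)=\EE_j|\Gamma_{ia}-\Gamma_{ja}|,\qquad G_b(j)=\EE_j|\Gamma_{bk}-\Gamma_{bj}|.
\]
Taking absolute values and expectations, summing over $j$, and using (T3), we get
\begin{equation}\label{eq:second}
n|\tau|_\TT\le\sum_{a\preceq b}W_{ab}\sum_jF_a(j)G_b(j).
\end{equation}

Fix $a\preceq b$, and write $f(v)=\Gamma_{va}$ and $g(v)=\Gamma_{bv}$. The identities $\Gamma=I+P\Gamma=I+\Gamma P$ say that
\begin{equation}\label{eq:harmonic}
f(j)=\mathbf1[j=a]+\EE_jf(i),\qquad g(j)=\mathbf1[j=b]+\EE_jg(k).
\end{equation}
Let $\psi(t)=t\ln t$, with $\psi(0)=0$, and put
\[
D(j)=\EE_j\psi(f(i))-\psi(f(j)),\qquad D'(j)=\EE_j\psi(g(k))-\psi(g(j)).
\]
There are three cases.
\begin{itemize}
\item If $f(j)=0$, then $F_a(j)=D(j)=0$.
\item If $j=a$, then $f(j)=F_a(j)=1$ and $D(j)=0$.
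\item Otherwise, $f(i)/f(j)$ is a probability density with respect to the law of $i$, by \eqref{eq:harmonic}. Its relative entropy is $D(j)/f(j)$. Pinsker's inequality, which bounds the squared $\ell_1$-distance by twice the relative entropy, gives $F_a(j)^2\le2f(j)D(j)$.
\end{itemize}
In all cases $D(j)\ge0$ and $F_a(j)^2\le f(j)\bigl(2D(j)+\mathbf1[j=a]\bigr)$. The same holds for $G_b$, $g$ and $D'$, with $b$ in place of $a$. By the inequality of arithmetic and geometric means,
\[
F_a(j)G_b(j)\le g(j)\Bigl(D(j)+\tfrac12\mathbf1[j=a]\Bigr)+f(j)\Bigl(D'(j)+\tfrac12\mathbf1[j=b]\Bigr).
\]
By \eqref{eq:harmonic}, the entropy terms telescope:
\[
\sum_jg(j)D(j)=\sum_{v\in V}\psi(f(v))\Bigl(\sum_jg(j)P_{jv}-g(v)\Bigr)=-\psi(f(b))=-\psi(\Gamma_{ba}).
\]
Likewise $\sum_jf(j)D'(j)=-\psi(\Gamma_{ba})$. Since $g(a)=f(b)=\Gamma_{ba}$, inequality \eqref{eq:second} becomes
\[
n|\tau|_\TT\le\sum_{a\preceq b,\ \Gamma_{ba}>0}W_{ab}\Gamma_{ba}\Bigl(1+2\ln\frac1{\Gamma_{ba}}\Bigr).
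\]

By Lemma~\ref{lem:basic}, the nonnegative weights $W_{ab}\Gamma_{ba}$ sum to $nc$. As $\tau\notin\ZZ$, this forces $c>0$. By Jensen's inequality, the weighted average of $\ln(1/\Gamma_{ba})$ is at most
\[
\ln\Bigl(\frac1{nc}\sum_{a\preceq b}W_{ab}\Bigr)\le\ln\frac{2nh}c.
\]
This proves the first assertion.

For the second, note that $c\mapsto c(1+2\ln(2nh/c))$ increases on $(0,1]$. If $nh\le x^K$ and $c\le\beta/\ln x$ with $\beta$ fixed, its value is therefore at most $2K\beta+o(1)$. This is less than $1/4$ for large $x$ if $\beta<1/(8K)$.
\end{proof}

Suppose that $x$ is a half-integer in Theorem~\ref{th:rounding}. Then either $\sigma\ge1/4$ or $|\tau|_\TT\ge1/4$, and in any case $nh\le x$. So the bound $c+2\sigma$ in that theorem is $\Omega(1/\log x)$ for every template. The same would be true of any sharper rounding theorem that still needs the size and the height to be polynomial in $x$.

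\section{Discussion and open problems}

We have shown that $\delta(x)=O(1/\log x)$, and that templates can do no better. Two natural statements remain out of our reach.

\textbf{The true rate.} We have not determined the order of $\delta(x)$. The best lower bound that we know comes from the Lov\'asz theta function \cite{Lov79}. For odd $p$ it gives
\[
\delta(p/2)\ge p/2-\Theta(C_p)\ge p/2-\vartheta(C_p)=\frac{\pi^2}{8p}+O(p^{-3}).
\]
The worst-case order thus lies between $1/x$ and $1/\log x$. Theorem~\ref{th:barrier} concerns templates only, but it suggests the following question.

\begin{problem}
Is there a constant $c>0$ such that $\delta(p/2)\ge c/\log p$ for all odd $p\geq5$?
\end{problem}

A positive answer would make Theorem~\ref{th:rate} optimal up to the constant. It would also show that either $\Theta(C_p)<\vartheta(C_p)$ for all large odd $p$, or subgroups do not always attain the Shannon capacity of fraction graphs. The latter would answer \cite[Problem~5.1]{BPZ25} negatively.

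\textbf{Small denominators.} Theorem~\ref{th:modulus} gives the limit only when $q=p^{1-o(1)}$. In particular, it says nothing about linear codes in powers of a cycle of prime length.

\begin{problem}
Does $p/q-\Thetag(E_{p/q})\to0$ hold as $p/q\to\infty$, with no condition on $q$? Does it hold for $q=2$ and $p$ prime?
\end{problem}

\end{document}
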